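\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
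\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Non Abelian Hodge Theorem for arbitrary rank and degree]{The cohomological Non Abelian Hodge Theorem in positive characteristic for arbitrary rank and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20}
\keywords{Higgs bundles, connections, perverse filtrations, nearby cycles}

\begin{abstract}
Let $C$ be a curve of genus at least two over an algebraically closed field of characteristic $p>0$, and let $d$ be a multiple of $p$. For $r$ coprime to $d$, de Cataldo and Zhang identified the cohomology rings, with their perverse Leray filtrations, of the moduli spaces of Higgs bundles and of connections of rank $r$ and degree $d$ on $C$. We settle all the remaining ranks and degrees. The identification holds when $\gcd(r,d)=\gcd(r,d/p)$, also with finite coefficients and for intersection cohomology. In every other case the two spaces have different Betti numbers and different intersection Betti numbers. For BPS cohomology we prove the correspondence with no condition on $r$. It comes from a formula for the nearby cycles of the intersection complex along the Hodge moduli space.
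\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth projective complex curve, the moduli space $M_{Dol}$ of semistable Higgs bundles of degree zero is homeomorphic to the moduli space $M_{dR}$ of connections \cite{Si1}. Both spaces are usually singular. They are the fibers over $0$ and $1$ of the Hodge moduli space $M_{Hod}\to\Aa^1$ of $t$-connections, which is \'etale locally a product \cite{Si2}.

Now let $C$ be a curve in characteristic $p>0$. The degree $d$ of a connection can then be any multiple of $p$. The correspondences of \cite{OV,Gr,CZ} relate connections of degree $d$ on $C$ to Higgs bundles of degree $d/p$ on the Frobenius twist $C^{(1)}$. The version for semistable objects is due to de Cataldo, Groechenig and Zhang \cite{dCGZ}, who deduce an isomorphism in intersection cohomology. Fernandez Herrero and Zhang \cite{HZ} obtain an isomorphism of cohomology rings, for reductive groups satisfying a low height condition. These results allow singular moduli spaces, but they change the degree unless $d=0$.

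De Cataldo and Zhang \cite[Theorem 2.1 and \S3.3]{dCZ} compare $M_{Dol}$ and $M_{dR}$ for the same curve, rank $r$ and degree $d$. Assuming $\gcd(r,d)=1$, they prove that the two $\oql$-cohomology rings are isomorphic, compatibly with the perverse Leray filtrations. They ask in \cite[\S1.3]{dCZ} what happens without coprimality. We answer this question for all $r$, $d$ and $p$. Our results are as follows, for a curve of genus $g\geq2$ and $p\mid d$.

\smallskip
{\bf Theorem \ref{main} (Cohomological Simpson Correspondence) and its converse Theorem \ref{converse}.}
Consider the condition
\begin{equation}\label{good}
\gcd(r,d)=\gcd(r,d/p),\qquad\text{equivalently}\qquad v_p(d)>v_p(r).
\end{equation}
It holds whenever $p\nmid r$ or $d=0$. Under \eqref{good} there are canonical filtered isomorphisms
\[
H^*(M_{Dol}(C;r,d),\Lambda)\simeq H^*(M_{dR}(C;r,d),\Lambda),\qquad IH^*(M_{Dol})\simeq IH^*(M_{dR}),
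\]
where $\Lambda$ is $\mathbb Z/\ell^\nu$ or $\oql$. The first one is an isomorphism of rings. If \eqref{good} fails, then neither isomorphism exists with $\oql$-coefficients, even as an isomorphism of graded vector spaces.

\smallskip
{\bf Theorem \ref{bps} (The correspondence for arbitrary rank and degree).}
Form the free Lie superalgebra on the intersection cohomology of all the Dolbeault moduli spaces of slope $d/r$, and let $BPS^*(M_{Dol}(C;r,d))$ be its part of rank $r$. Do the same on the de Rham side. Over $\mathbb C$ this recipe gives the BPS cohomology of Higgs bundles, by \cite{DHS}; here it is our definition. Without assuming \eqref{good}, there is a filtered isomorphism
\[
BPS^*(M_{Dol}(C;r,d))\simeq BPS^*(M_{dR}(C;r,d)).
\]
More precisely, we compute the nearby cycles of the intersection complex of $M_{dR}$ as a perverse sheaf on $M_{Dol}$. It follows that $IH^*(M_{Dol})$ is always a canonical direct summand of $IH^*(M_{dR})$, with an explicit complement.

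\smallskip
{\bf Theorem \ref{relative} (The correspondence over the Hitchin base).}
Under \eqref{good}, the direct images of $\Lambda$ from the two moduli spaces to the Hitchin base of $C^{(1)}$ are isomorphic. In the coprime case this was asserted in \cite{dCZ}. A gap in that argument is pointed out in \cite[Remark 3.8]{HZ}, where the assertion is left open.

\smallskip
{\bf Corollary \ref{degrees} (Same curve, different degrees).}
In characteristic zero, the filtered cohomology ring of $M_{Dol}(C;r,d)$ depends on $d$ only through $\gcd(r,d)$.

\smallskip
The starting point is a local model. Near a polystable Higgs bundle $\bigoplus E_i^{\oplus m_i}$, the Hodge moduli space is a family of quiver varieties with moment map equation $\mu=t\lambda$, where $\lambda_i=\deg E_i \bmod p$. Condition \eqref{good} says that $\lambda$ is always zero. When $\lambda\neq0$, we find the nearby cycles by counting points.

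\subsection{Notation and preliminaries}

Unless we say otherwise, $k$ is an algebraically closed field of characteristic $p>0$, and $C/k$ is a smooth connected projective curve of genus $g\geq2$. We fix a prime $\ell\neq p$, and $\Lambda$ is $\mathbb Z/\ell^\nu$ or $\oql$. Complexes are bounded and constructible, and functors are derived. We identify \'etale sites along finite universal homeomorphisms.

{\bf Intersection complexes.}
For $X$ of pure dimension $D$, we write $IC_X$ for the perverse $\oql$-intersection complex, so that $IH^{j}(X)=H^{j-D}(X,IC_X)$. Over a finite field, and for $D$ even, we twist $IC_X$ so that it is self-dual of weight zero.

{\bf The perverse Leray filtration.}
For $h:X\to A$ and a complex $K$ on $X$, the subspace $P_iH^*(X,K)$ is the image of $H^*(A,{}^{\mathfrak p}\tau_{\leq i}h_*K)$. A filtered isomorphism is one that identifies the filtrations.

\subsection{Reminder on nearby cycles and contracting actions}\label{nearby}

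Let $t:Y\to\Aa^1$ be a morphism with fibers $Y_c$. Let $i:Y_0\to Y$ and $j:Y^*=t^{-1}(\Gm)\to Y$ be the inclusions. We only use the \emph{unipotent} summands of nearby and vanishing cycles.

Let $\cL$ be the sheaf of algebras on $\Gm$ of $\Lambda$-valued functions on the Kummer $\mathbb Z_\ell(1)$-torsor. We take continuous functions if $\Lambda$ is finite, and polynomial functions otherwise. It is a union of unipotent local systems, and $R\Gamma(\Gm,\cL)=\Lambda$. Evaluation at the base point gives an algebra map from the stalk of $\cL$ at $1$ to $\Lambda$. We have
\[
\psi K=i^*j_*(K|_{Y^*}\otimes t^*\cL),\qquad i^*K\to\psi K\to\phi K[1]\xrightarrow{+1}.
\]

The following properties are standard \cite{Be,Il}. The functors $\psi[-1]$ and $\phi$ are perverse $t$-exact, and commute with proper direct image and \'etale pull-back. We have $\phi K=0$ if and only if the Gysin map $i^*K(-1)[-2]\to i^!K$ is invertible. This happens if $(Y,K)$ is \'etale locally a product with $\Aa^1$. For $K$ a perverse $\oql$-sheaf on $Y^*$, the sheaf $\phi(j_{!*}K)$ is the image of the logarithm of monodromy on $\psi K[-1]$.

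A \emph{cone} is an affine $\Gm$-variety whose coordinate ring is nonnegatively graded, with only constants in degree zero. Call its vertex $o$. The contraction lemma \cite{Sp,Ri} says that $R\Gamma(Y,K)\simeq K_o$ for an equivariant complex $K$ on a cone $Y$. The same then holds for iterated extensions of equivariant complexes.

\begin{lm}[{\bf Nearby cycles at a vertex}]\label{vertex}
Let $Y$ be a cone, $t$ a homogeneous function of positive degree, and $K$ an equivariant complex on $Y^*$. Assume that $(Y^*,K)$ is isomorphic over $\Gm$ to the product of $(Y_1,K|_{Y_1})$ with $\Gm$. Then
\[
(\psi K)_o\simeq R\Gamma(Y_1,K),
\]
compatibly with Frobenius if the data are defined over a finite field. If $K$ comes from an equivariant complex on $Y$, then the map $R\Gamma(Y,K)\simeq K_o\to(\psi K)_o$ is the restriction to $Y_1$.
\end{lm}
\begin{proof}
By the contraction lemma, $(\psi K)_o=R\Gamma(Y^*,K\otimes t^*\cL)$. By the K\"unneth formula, restriction to $Y_1$ followed by evaluation maps this isomorphically onto $R\Gamma(Y_1,K)$. The last assertion holds because evaluation splits the unit of $\cL$.
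\end{proof}

\subsection{Moduli spaces and quiver varieties}\label{spaces}

{\bf The Hodge moduli space.}
Let $\tau:M_{Hod}\to\Aa^1$ be the moduli space of semistable $t$-connections of rank $r$ and degree $d$ on $C$. It is a GIT quotient, and its points are the polystable objects \cite{Lan}. Scaling gives $\tau^{-1}(\Gm)=M_{dR}\times\Gm$. The map $M_{Dol}\to\tau^{-1}(0)$ is a finite universal homeomorphism, like every base change map for a GIT quotient \cite{Al}.

Let $A=\bigoplus_{i=1}^rH^0(C^{(1)},\omega^{\otimes i})$. The Hodge-Hitchin morphism $h:M_{Hod}\to A\times\Aa^1$ is proper for all $r$ and $d$ \cite[Theorem 2.13]{dCZ2}. It is equivariant for the weights $ip$ on $A$ and the weight $1$ on $\Aa^1$. Its fiber at $t=1$ is the de Rham-Hitchin morphism $h_{dR}$. Its fiber $h_0$ at $t=0$ is the Hitchin morphism followed by the relative Frobenius of the Hitchin base, so $h_0$ defines the usual perverse filtration for $M_{Dol}$. On $M_{Hod}$ we use the filtration defined by $h$, with the index lowered by one.

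Let $N=h_0^{-1}(o)\subset M_{Dol}$ be the nilpotent cone. For a complex $K$ on $M_{dR}$, we write $\psi K$ for the nearby cycles of its pull-back to $M_{dR}\times\Gm$. This is a $t$-exact functor to complexes on $M_{Dol}$.

\begin{lm}[{\bf Restriction to the fibers of $\tau$}]\label{restrict}\

\begin{enumerate}
\item For every complex $K$ on $M_{dR}$, we have $R\Gamma(M_{dR},K)\simeq R\Gamma(N,\psi K)$.
\item Let $K$ be an equivariant complex on $M_{Hod}$ with $\phi K=0$. Then the restrictions from $H^*(M_{Hod},K)$ to $H^*(M_{Dol},K)$ and to $H^*(M_{dR},K)$ are filtered isomorphisms.
\end{enumerate}
\end{lm}
\begin{proof}
On the cone $A\times\Aa^1$, the action itself trivializes an equivariant complex over $\Gm$. So (1) follows from Lemma \ref{vertex} and proper base change.

For (2), let $K'$ be a perverse truncation of $h_*K$. It is equivariant, and $\phi K'=0$ by $t$-exactness. Its cohomology restricts isomorphically to $t=0$ by the contraction lemma, and to $t=1$ by Lemma \ref{vertex}. Finally, both restrictions commute with the truncations of $h_*K$, up to the shift by one. At $t=1$ this is due to the product structure. At $t=0$ it holds because restriction agrees with $\psi$ on each $K'$.
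\end{proof}

{\bf Quivers.}
In this paper a quiver $Q$ is given by a finite set $I$ and a symmetric matrix of integers $b_{ij}\geq1$. It has $b_{ij}+\delta_{ij}$ numbered arrows from $i$ to $j$. For $m,m'\in\mathbb N^I$, set
\[
|m|=\sum m_i,\qquad B(m,m')=\sum b_{ij}m_im'_j,\qquad \gamma(m)=\sum_{m_i>0}(b_{ii}+1).
\]
Let $\overline Q$ be the double of $Q$, and $\mu=\sum_{a\in Q}[a,a^*]$. For $\lambda\in\mathbb F_p^I$, the deformed preprojective algebra is $\Pi^\lambda=k\overline Q/(\mu-\lambda)$. With $G_m=\prod GL_{m_i}$ acting on the representations $\rho$ of $\overline Q$ of dimension $m$, put
\[
X^\lambda_m=\{\rho:\mu(\rho)=\lambda\}/\!/G_m,\qquad
\cX^\lambda_m=\{(\rho,t):\mu(\rho)=t\lambda\}/\!/G_m .
\]
The variety $\cX^\lambda_m$ is a cone, with $\rho$ of degree $1$ and $t$ of degree $2$. Dividing the arrows $a^*$ by $t$ identifies its part over $\Gm$ with $X^\lambda_m\times\Gm$.

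Adding scalars to the loops of $\overline Q$ gives an action of a vector group of dimension $2\gamma(m)$ on these varieties. We call it the \emph{translation action}. The orbit map of the origin is injective on geometric points, and we denote its image by $\Sigma$.

Over a finite field we also allow \emph{twisted} quivers. These are the forms of the above objects in which Frobenius acts through a permutation $\sigma$ of $I$ preserving $(b_{ij})$ and $\lambda$.

{\bf Two kinds of categories.}
Let $\cA$ be one of the following finite length abelian categories.
\begin{enumerate}
\item[(a)] Semistable $t_0$-connections of a fixed slope on $C$, where $t_0\in\{0,1\}$. Here we set $B(E,F)=(g-1)\operatorname{rk}E\operatorname{rk}F$.
\item[(b)] Finite dimensional $\Pi^\lambda$-modules. Here $B$ is evaluated on dimension vectors.
\end{enumerate}
In both cases there is a three-term complex $\fA^\bullet(E,F)$ with $H^0=\Hom(E,F)$ and $H^1=\Ext^1(E,F)$, and a trace $\Tr:\fA^2(E,E)\to k$ vanishing on coboundaries.

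In case (a), it is the \v Cech complex of $[\mathcal Hom(E,F)\to\mathcal Hom(E,F)\otimes\omega_C]$ for an affine cover $C=U_0\cup U_1$. The map $\Tr$ is the sum of the residues of the trace at the points outside $U_0$. In case (b), the outer terms consist of linear maps indexed by the vertices, and the middle term of linear maps indexed by the arrows of $\overline Q$. The differentials are the infinitesimal action and the derivative of $\mu$, and $\Tr$ is the total trace.

Cup product and $\Tr$ give perfect pairings $H^j(E,F)\times H^{2-j}(F,E)\to k$. In case (a) this is Serre duality; in case (b) the two differentials are adjoint. The Euler characteristic is $-2B(E,F)$, so
\begin{equation}\label{cy}
\ext^1(E,F)=2B(E,F)+\hom(E,F)+\hom(F,E).
\end{equation}

\subsection{Local structure of the moduli spaces}

Let $x=\bigoplus_{i\in I}E_i^{\oplus m_i}$ be a semisimple object of $\cA$, where the $E_i$ are distinct simple objects and all $m_i>0$. Let $Q_x$ be the quiver with $b_{ij}=B(E_i,E_j)$, and set $\gamma(x)=\gamma(m)$. For a Higgs bundle $x$, put $\lambda_x=(\deg E_i)_i\in\mathbb F_p^I$.

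In characteristic zero, parts (1) and (2) below are known consequences of formality; see \cite[Theorem 5.11]{Da}. In characteristic $p$ we use a residue computation instead.

\begin{pr}[{\bf Local models}]\label{local}
Form the algebras and varieties of \S\ref{spaces} for $Q_x$.
\begin{enumerate}
\item The objects of $\cA$ with composition factors among the $E_i$ form a category equivalent to that of nilpotent $\Pi^0$-modules. The object $E_i$ corresponds to the vertex module $S_i$.
\item The moduli space of $\cA$, pointed at $x$, has a common \'etale neighborhood with $(X_m^0,0)$.
\item If $x$ is a Higgs bundle, then $(M_{Hod},x)$ and $(\cX_m^{\lambda_x},0)$ have a common \'etale neighborhood over $\Aa^1$.
\end{enumerate}
If $\cA$ and the point $x$ are defined over $\Fq$, all this holds over $\Fq$, with $Q_x$ twisted by the action of Frobenius on the $E_i$.
\end{pr}

\begin{proof}
Set $\mathbf E=\bigoplus E_i$, $S=\End\mathbf E=\bigoplus ke_i$ and $\fA^\bullet=\fA^\bullet(\mathbf E,\mathbf E)$. We deform over finite dimensional, possibly noncommutative, algebras $R=S\oplus J$. Here $J$ is a nilpotent ideal, with a given central element $s\in J$. For (1) and (2) we take $s=0$. For (3), $s$ is the coordinate on $\Aa^1$. For an $S$-bimodule $P$, write $P(J)=\bigoplus e_iPe_j\otimes e_iJe_j$.

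The deformations of $\bigoplus E_i\otimes e_iR$ are the zeros of a map $\Omega:\fA^1(J)\to\fA^2(J)$, taken modulo the gauge group $1+\fA^0(J)$. In case (b), $\Omega(\xi)=\mu(\rho+\xi)-\mu(\rho)$, where $\rho$ is the representation on $\mathbf E$. In case (a), let $\nabla$ be the $t_0$-connection of $\mathbf E$, and choose $S$-linear ordinary connections $\partial_0,\partial_1$ on $\mathbf E|_{U_0}$, $\mathbf E|_{U_1}$. A cochain $\xi=(u,\alpha_0,\alpha_1)$ gives a gluing map $1+u$ and two local $(t_0+s)$-connections, and
\[
\Omega(\xi)=(1+u)^{-1}(\nabla+s\partial_0+\alpha_0)(1+u)-(\nabla+s\partial_1+\alpha_1).
\]
At $s=0$, the linear term of $\Omega$ is the differential $\delta$ of $\fA^\bullet$. On cocycles, its quadratic term is the cup square; in case (a) it is $\alpha_0u-u\alpha_1$.

{\bf CLAIM 1:} {\em For every $\xi$, we have $\Tr\Omega(\xi)=\pm s\lambda_x$ in $R/[R,R]$, with a fixed sign. In particular it vanishes when $s=0$.}

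Here $[R,R]$ is the linear span of the commutators. Case (b) is clear. In case (a), modulo commutators,
\[
\tr\Omega=(t_0+s)\tr\big((1+u)^{-1}[\partial_0,u]\big)+\tr\alpha_0-\tr\alpha_1+s\tr(\partial_0-\partial_1).
\]
The form $\tr\alpha_0$ contributes zero by the residue theorem, and $\tr\alpha_1$ is regular outside $U_0$. The last term represents $s$ times the trace of the Atiyah class, so it contributes $\pm s\lambda_x$.

For the first term, trivialize near a point outside $U_0$. Modulo commutators we may replace $[\partial_0,u]$ by $du$. It then suffices to show that $\Res(u^ndu)\in[R',R']$ for every ring $R'$, every $u\in R'((z))$ and every $n\geq0$. We may assume that $R'$ is the free ring over $\mathbb Z$ on the coefficients of $u$. Then $R'/[R',R']$ is the free abelian group on cyclic words. In this group, $(n+1)\Res(u^ndu)=\Res d(u^{n+1})=0$. This proves CLAIM 1.

Choose bimodule splittings $\fA^1=\delta\fA^0\oplus H^1\oplus L$ and $\fA^2=\delta L\oplus H^2$, with $H^1$ consisting of cocycles. By duality, $H^2$ has a basis $\eta_i\in e_iH^2e_i$ with $\Tr\eta_i=1$. Induction on the powers of $J$ gives the two usual facts of Kuranishi theory.
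\begin{itemize}
\item For $\xi\in H^1(J)$, there is a unique $l(\xi)\in L(J)$ such that $\Omega(\xi+l(\xi))$ lies in $H^2(J)$. We write this element as $\sum\eta_i\otimes w_i(\xi)$.
\item Every zero of $\Omega$ is gauge equivalent to one of the form $\xi+l(\xi)$. If it already has this form modulo an ideal contained in $J$, the gauge transformation can be taken to be $1$ modulo that ideal.
\end{itemize}
Let $\widehat F$ be the completed path algebra with arrows dual to a basis of the spaces $e_iH^1e_j$. For (3), adjoin a central formal variable $s$. By functoriality, $w=\sum w_i$ is given by an element of $\bigoplus e_i\widehat Fe_i$.

{\bf CLAIM 2:} {\em After a change of variables fixing $S$ and $s$, the arrows are those of $\overline Q_x$, and $w=\mu-s\lambda_x$.}

Give weight $1$ to the arrows and weight $2$ to $s$, and write $w=w^{(2)}+w^{(3)}+\cdots$. By CLAIM 1, each homogeneous part of $w\mp s\lambda_x$ is a sum of commutators. The part of weight two is the tensor of the cup product pairing on $H^1$. This pairing is thus alternating, and it is nondegenerate. By \eqref{cy}, $\dim e_iH^1e_j=2(b_{ij}+\delta_{ij})$. In a symplectic basis, and after changing the sign of $w$ if needed, we get $w^{(2)}=\mu-s\lambda_x$.

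Let $w^{(n)}$ be the first nonzero term with $n\geq3$. Since $[ab,c]=[a,bc]+[b,ca]$, we can write
\[
w^{(n)}=\sum_{a\in Q_x}\big([a,f_a]+[g_a,a^*]\big),
\]
where $g_a$ and $f_a$ have weight $n-1$ and the same endpoints as $a$ and $a^*$. The substitution $a\mapsto a-g_a$, $a^*\mapsto a^*-f_a$ removes $w^{(n)}$ and does not change the lower terms. These substitutions converge, which proves CLAIM 2.

{\bf Proof of (1).}
Evaluating $\xi+l(\xi)$ on a nilpotent $\Pi^0$-module defines an exact functor to $\cA$, with $S_i\mapsto E_i$. It is bijective on $\Hom$ and $\Ext^1$ between simple objects. By induction on length, it is bijective on all $\Hom$ groups and injective on all $\Ext^1$ groups.

Now take an iterated extension of the $E_i$. Split its filtration linearly in case (b), and as a filtration of bundles on $U_0$ and $U_1$ in case (a). This presents it as a zero of $\Omega$, with $J$ an algebra of strictly upper triangular matrices. By the second fact above, it is in the essential image.

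{\bf Proof of (2) and (3).}
Let $\mathcal Z$ be the scheme $\{\mu=0\}$, respectively $\{\mu=s\lambda_x\}$, in dimension $m$. The same evaluation gives compatible $G_m$-equivariant families on the infinitesimal neighborhoods of $0\in\mathcal Z$. We obtain a morphism from the deformation groupoid of $0$ in $[\mathcal Z/G_m]$ to that of $x$ in the moduli stack.

This morphism is smooth: for a local Artinian $k$-algebra $T$, apply the second fact to $J=\End(\bigoplus k^{m_i})\otimes\mathfrak m_T$. It is bijective on tangent spaces, and it identifies $G_m$ with the group scheme $\Aut(x)$. Hence it is an equivalence. So the infinitesimal neighborhoods of $BG_m$ in the two stacks are compatibly isomorphic.

We now use the theorem on formal functions \cite[Corollary 4.9]{AHL}. For a reductive group $G$ acting on an algebra $\mathcal O$ of finite type over a field, and an invariant ideal $\mathfrak a$, it says that $\varprojlim(\mathcal O/\mathfrak a^n)^G$ is the $\mathfrak a^G$-adic completion of $\mathcal O^G$. Apply it to the ideals of the two closed orbits. The completed local rings of the two GIT quotients are then isomorphic, over $k[[s]]$ in case (3). Artin approximation \cite[Corollary 2.6]{Ar} gives the common \'etale neighborhood.

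{\bf Finite fields.}
The object $\mathbf E$ descends to $\Fq$ by Lang's theorem, and $S$ becomes an \'etale algebra. Take the cover of $C$ over $\Fq$. Except for the symplectic basis, every other choice above is a solution of linear equations, so it can be made over $\Fq$.

It remains to write $H^1$, over $\Fq$, as a sum of two isotropic sub-bimodules, each meeting every $e_iH^1e_j$ in half its dimension. Consider one Frobenius orbit of pairs $\{i,j\}$. If $i=j$, the pairing is a symplectic form. If a power of Frobenius exchanges $i\neq j$, it is a skew-Hermitian form of even rank $2b_{ij}$ over a finite field, hence hyperbolic. Otherwise it is a duality between two spaces of even dimension. The required decomposition exists in each case.
\end{proof}

The first part of the next lemma is Crawley-Boevey's estimate \cite[\S6]{CB2}. We recall the argument, which works in every characteristic.

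\begin{lm}[{\bf Dimensions}]\label{dim}\

\begin{enumerate}
\item The stack of nilpotent $\Pi^0$-modules of dimension vector $m$ has dimension at most $B(m,m)-\gamma(m)$.
\item Near a point $x$, the moduli space of $\cA$ has pure dimension $2B(x,x)+2$. Its simple locus is smooth and dense. The points with a given value $\gamma$ of $\gamma(x)$ form a constructible set of dimension at most $2\gamma$. If $x\neq0$ is not simple, then $\gamma(x)\leq B(x,x)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Starting from the top, filter a nilpotent module so that $Y_n/Y_{n-1}=S_{j_n}^{\oplus u_n}$ with $u_n=\hom(Y_n,S_{j_n})>0$. Let $u'_n=u_{n'}$ for the largest $n'<n$ with $j_{n'}=j_n$, and $u'_n=0$ if there is none. Then $\hom(Y_{n-1},S_{j_n})\leq u'_n$. Fix the sequence $(j_n,u_n)$. By \eqref{cy}, the $n$-th extension increases the dimension of the stack by at most
\[
2B(Y_{n-1},S_{j_n}^{\oplus u_n})+u_nu_n'-u_n^2 .
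\]
The sum of these numbers is $B(m,m)-\sum b_{j_nj_n}u_n^2-\sum(u_n^2-u_nu'_n)$. A vertex $j$ with $m_j>0$ contributes at least $b_{jj}$ to the first sum. It contributes at least $1$ to the second, because the quadratic form of a Dynkin diagram of type $A$ is positive definite.

(2) By Proposition \ref{local}.(2), the simple locus is smooth of dimension $2B+2$. Varying the simple summands of $x$ gives the bound $2\gamma$. The inequality $\gamma(m)\leq B(m,m)$ for $|m|\geq2$ follows from $b_{ij}\geq1$.

Since $\mu$ has trace zero, every component of the stack of $\Pi^0$-modules of dimension $m$ has dimension at least $2B(m,m)+1$. By (1) and Proposition \ref{local}.(1), its nonsimple locus is a finite union of pieces of dimension at most $2\gamma+B(m,m)-\gamma\leq2B(m,m)$. So the simple locus is dense in $X_m^0$. Proposition \ref{local}.(2) now gives the pure dimensionality for every $\cA$, and density follows from the bounds just proved.
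\end{proof}

\section{The correspondence when the slope is divisible by \texorpdfstring{$p$}{p}}

{\bf Notation for the rest of the paper.}
We write $(r,d)=(nr_0,nd_0)$ with $\gcd(r_0,d_0)=1$. A subscript $n$ on a moduli space refers to this rank and degree. If $p\mid d$, there are two possibilities. Either $p\mid d_0$, which is condition \eqref{good}. Or $p\nmid d_0$ and $p\mid n$, in which case $\gcd(r,d/p)=n/p$.

\subsection{Cohomology rings and intersection cohomology}

\begin{tm}[{\bf Cohomological Simpson Correspondence}]\label{main}
Assume $p\mid d$ and \eqref{good}. Then $\tau$ is \'etale locally on $M_{Hod}$ a product with $\Aa^1$. The restriction maps
\[
H^*(M_{Dol},\Lambda)\longleftarrow H^*(M_{Hod},\Lambda)\longrightarrow H^*(M_{dR},\Lambda)
\]
are filtered isomorphisms of rings. Restriction also gives filtered isomorphisms $IH^*(M_{Dol})\simeq IH^*(M_{Hod})\simeq IH^*(M_{dR})$.
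\end{tm}
\begin{proof}
The degree of a stable Higgs bundle of slope $d_0/r_0$ is a multiple of $d_0$, hence of $p$. So $\lambda_x=0$ for every $x\in M_{Dol}$, and the model of Proposition \ref{local}.(3) is $X^0_m\times\Aa^1$. It follows that $\phi$ vanishes on $\Lambda$ and on $IC_{M_{Hod}}[-1]$, and that the latter restricts to the intersection complex of each fiber. Apply Lemma \ref{restrict}.(2).
\end{proof}

\begin{rmk}
The proof of Proposition \ref{local} does not use $b_{ij}\geq1$. So the assertions of Theorem \ref{main} on $\tau$ and on cohomology rings hold in every genus. Since $p\mid d$ and $\gcd(r,d)=1$ imply \eqref{good}, they contain the main theorem of \cite{dCZ}.
\end{rmk}

\subsection{Direct images on the Hitchin base}

We use the following theorem \cite[(1)]{dCGZ}, valid for all $r$ and all $d$ divisible by $p$. A smooth group scheme over $A$ with geometrically connected fibers acts on $M'=M_{Dol}(C^{(1)};r,d/p)$ over $A$, and $M_{dR}(C;r,d)$ is the twist of $M'$ by a torsor under this group scheme. Let $h':M'\to A$ be the Hitchin morphism.

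\begin{tm}[{\bf The correspondence over the Hitchin base}]\label{relative}
Let $p\mid d$, and let $K$ be $\Lambda$ or $IC$ on $M_{dR}$. There is a canonical isomorphism $h_{dR*}K\simeq h_{0*}\psi K$. Under \eqref{good}, it gives an isomorphism $h_{dR*}\Lambda\simeq h_{0*}\Lambda$ compatible with cup products.
\end{tm}
\begin{proof}
Let $K'$ be the corresponding complex, $\Lambda$ or $IC$, on $M'$. Local sections of the group scheme act trivially on $\mathcal H^j(h'_*K')$. Indeed, on a stalk this is the action of a connected group on the cohomology of an equivariant complex. Hence $\mathcal H^j(h_{dR*}K)\simeq\mathcal H^j(h'_*K')$, and this sheaf is equivariant for the usual action of $\Gm$ on $A$.

Let $\pi:A\times\Gm\to A$ be the projection. Let $F$ be the direct image under $h$ of the pull-back of $K$ to $M_{dR}\times\Gm$. It is the pull-back of $h_{dR*}K$ by $(a,t)\mapsto t^{-p}\cdot a$. By the previous paragraph, each cohomology sheaf of $F$ is a pull-back by $\pi$. Consider the natural maps
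\[
h_{0*}\psi K=\psi F\longleftarrow\pi_*(F\otimes t^*\cL)\longrightarrow F|_{t=1}=h_{dR*}K .
\]
Such maps are isomorphisms for a pull-back by $\pi$, by the K\"unneth formula. By d\'evissage they are isomorphisms for $F$. They respect products because $\cL$ is a sheaf of algebras. Under \eqref{good} we have $\psi\Lambda=\Lambda$, by Theorem \ref{main}.
\end{proof}

\subsection{Dolbeault moduli spaces of different degrees}

The passage from (1) to (2) below is the argument used in \cite{dCZ} for coprime degrees.

\begin{cor}[{\bf Same curve, different degrees}]\label{degrees}
The filtered rings $H^*(M_{Dol}(C;r,e),\Lambda)$ and $H^*(M_{Dol}(C;r,e'),\Lambda)$ are isomorphic if $\gcd(r,e)=\gcd(r,e')$ and one of the following holds:
\begin{enumerate}
\item the algebraically closed ground field has characteristic $p$, and $e'=pe$;
\item it has characteristic zero.
\end{enumerate}
\end{cor}
\begin{proof}
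(1) Take $d=pe$. By Theorem \ref{relative} and a local trivialization of the torsor, $h_{0*}\Lambda$ and $h'_*\Lambda$ are isomorphic, with their products, on an \'etale neighborhood of $o\in A$. Both complexes and their perverse truncations are equivariant, so their cohomology is their stalk at $o$. Finally, $C^{(1)}$ is the base change of $C$ by an automorphism of $k$, which does not affect the filtered ring.

(2) There is a unit $u$ modulo $r$ with $e'\equiv ue\bmod r$. Spread out $C$ and the two Hitchin morphisms. By generic base change, as in \cite[\S6.1]{BBDG}, the two filtered rings are unchanged on passing to a general closed fiber. By Dirichlet's theorem we can choose such a fiber of characteristic $p\equiv u\bmod r$. There we apply (1), and then tensor with a line bundle to pass from degree $pe$ to degree $e'$.
\end{proof}

\section{The correspondence for arbitrary rank and degree}

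We no longer assume \eqref{good}. The coefficients are $\oql$, which we identify with $\mathbb C$. In \S\ref{counting} and \S\ref{traces} the ground field is finite, and quivers may be twisted.

\subsection{Counting functions and Kac polynomials}\label{counting}

Let $X$ be the union of the moduli spaces of $\cA$, which is a graded monoid under direct sum. We also allow $X=\mathbb N^I$, with Frobenius $\sigma$. A \emph{counting function} $f$ consists of a function $f(-;q)$ on $X(\Fq)$ for each finite extension $\Fq$ of the ground field. Counting functions form a ring under convolution, with Adams operations
\[
(\Psi_jf)(x;q)=\sum f(y;q^j).
\]
The sum is over the $y\in X(\mathbb F_{q^j})$ with $y+\Frob_q y+\dots+\Frob_q^{j-1}y=x$. For $f$ vanishing at the zero object, put $\Exp f=\exp(\sum_{j\geq1}\Psi_jf/j)$, and let $\Log$ be the inverse of $\Exp$.

These operations commute with summation along the fibers of the dimension map to $\mathbb N^I$. They also commute with restriction to the \emph{face} of a point $x=\bigoplus E_i^{\oplus m_i}$, by which we mean the submonoid $\mathbb N^I$ generated by the $E_i$.

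Let $\sA(m;q)$ be the number of isomorphism classes of absolutely indecomposable representations of $Q$ of dimension $m$ over $\Fq$. Put $\sA^\lambda(m)=\sA(m)$ if $\lambda\cdot m=0$ in $\mathbb F_p$, and $\sA^\lambda(m)=0$ otherwise. Define $\sC^\lambda$ by
\begin{equation}\label{defC}
\Exp\sA^\lambda=(1-\sC^\lambda)^{-1}.
\end{equation}
For untwisted quivers, $\sC=\sC^0$ gives the absolutely cuspidal polynomials of \cite{BS}.

We need two identities, which are well known in the untwisted case \cite{Hua,Mo}:
\begin{equation}\label{KS}
\sum_{V}\frac{|\mathrm{Nil}\,V|}{|\Aut V|}=\Exp\Big(\frac{\sA}{q-1}\Big)(m),\qquad
\sideset{}{'}\sum_{V}\frac{|\End V|}{|\Aut V|}=\Exp\Big(\frac{q\,\sA^\lambda}{q-1}\Big)(m).
\end{equation}
Here $V$ runs over the classes of representations of $Q$ of dimension $m$ over $\Fq$, and $\mathrm{Nil}\,V$ is the set of nilpotent endomorphisms. The second sum is restricted to those $V$ whose indecomposable summands over $\overline{\mathbb F}_q$ all satisfy $\lambda\cdot\dim=0$.

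The usual proof covers twisted quivers. Both ratios depend only on $\End V$ modulo its radical, so by Krull--Schmidt the generating series factor over the indecomposables. An indecomposable with residue field $\mathbb F_{q^e}$ is a Frobenius orbit of $e$ absolutely indecomposable representations. Its factor is given by the following identities, with $q^e$ in place of $q$:
\[
\sum_n\frac{q^{n^2-n}z^n}{|GL_n(\Fq)|}=\exp\sum_j\frac{z^j}{j(q^j-1)},\qquad
\sum_n\frac{q^{n^2}z^n}{|GL_n(\Fq)|}=\exp\sum_j\frac{q^jz^j}{j(q^j-1)}.
\]

\begin{lm}[{\bf Order of vanishing}]\label{order}
The numbers $\sA^\lambda(m;q)$ and $\sC^\lambda(m;q)$ are polynomials in $q$. For fixed $Q$, $\lambda$ and $m$, these polynomials depend only on the group of permutations of $I$ generated by $\Frob_q$. If $|m|\geq2$, then $\sC(m;q)$ is divisible by $q^{\gamma(m)+1}$.
\end{lm}
\begin{proof}
Let $\sH=\Exp(\sA/(q-1))$. Compute the first sum in \eqref{KS} by fixing the conjugacy class of the nilpotent endomorphism. This gives Hua's formula
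\begin{equation}\label{hua}
\sH(m;q)=\sum_{\pi}q^{\sum b_{ij}\langle\pi_i,\pi_j\rangle}\prod_{O}\prod_{a\geq1}\prod_{j=1}^{n_a(\pi_O)}\big(1-q^{-j|O|}\big)^{-1}.
\end{equation}
Here $\pi$ runs over the Frobenius invariant tuples of partitions with $|\pi_i|=m_i$, and $O$ over the Frobenius orbits in $I$. The integer $n_a$ counts the parts equal to $a$, and $\langle\pi_i,\pi_j\rangle$ is the sum of $\min(a,a')$ over the parts $a$ of $\pi_i$ and $a'$ of $\pi_j$.

So $\sA(m;q)$ is a rational function over $\mathbb Q$, with the stated dependence. It takes integer values at all prime powers, hence it is a polynomial. The same follows for $\sA^\lambda$ and $\sC^\lambda$.

Each term of \eqref{hua} vanishes at $q=0$ to order at least $\sum b_{ij}\langle\pi_i,\pi_j\rangle+\#\{i:m_i>0\}$. This number is at least $\gamma(m)$, and it exceeds $\gamma(m)$ if $|m|\geq2$. Since $\gamma$ is subadditive, the functions with order at least $\gamma(m)$ at every $m$ form a ring. Those with order greater than $\gamma(m)$ form an ideal, which contains $q$. Both are stable under the $\Psi_j$. Modulo this ideal, $\sA=(q-1)\Log\sH\equiv-\Log\sH$. Hence $1-\sC=\Exp(-\sA)\equiv\sH$, which proves the last assertion.
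\end{proof}

We use a bar for the substitution $q\mapsto q^{-1}$ in these polynomials. It commutes with products and with the $\Psi_j$.

\subsection{Frobenius traces on intersection complexes}\label{traces}

Write $[K]$ for the counting function of Frobenius traces of a complex $K$. The analogue over $\mathbb C$ of the first formula below is due to \cite{DHS}. We need it for all $p$, and we prove it by comparing weights on the two sides of Poincar\'e duality, in the manner of \cite{KL}.

\begin{pr}[{\bf Traces on $IC$}]\label{trace}
Let $x$ be an $\Fq$-point of a moduli space of $\cA$, with multiplicities $m$. Then $[IC](x;q)=\overline{\sC}(m;q)$, computed for $Q_x$. Moreover, for all $Q$, $\lambda$ and $m\neq0$,
\begin{equation}\label{global}
\Tr\big(\Frob_q,R\Gamma(X_m^\lambda,IC)\big)=\overline{\sC^\lambda}(m;q).
\end{equation}
\end{pr}
\begin{proof}
Define counting functions $\sZ$ and $c$ on the moduli spaces of $\cA$ by
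\[
\sZ(x;q)=q^{-B(x,x)}\sum_{Y}\frac1{|\Aut Y|},\qquad
(1-c)^{-1}=\Exp\Big(\frac{q-1}{q}\Log\sZ\Big).
\]
The sum is over the classes of objects $Y$ over $\Fq$ with semisimplification $x$.

{\bf CLAIM 1:} {\em The sum of $c$ over $X_m^\lambda(\Fq)$ is $\sC^\lambda(m;q)$.}

Let $V$ be a representation of $Q$ of dimension $m$. The equation $\mu=\lambda$ is linear in the arrows $a^*$. By the exact sequence of \cite[\S3]{CB1}, it is solvable exactly when $\tr(\lambda f)=0$ for all $f\in\End V$. Its solutions then form an affine space of dimension $\ext^1(V,V)=B(m,m)+\dim\End V$. Over $\overline{\mathbb F}_q$, an endomorphism of an indecomposable is a scalar plus a nilpotent. So solvability is exactly the restriction in the second sum of \eqref{KS}. Hence the sum of $\sZ$ over $X_m^\lambda(\Fq)$ is $\Exp(q\sA^\lambda/(q-1))(m)$, and CLAIM 1 follows.

{\bf CLAIM 2:} {\em We have $c=[IC]$.}

By Proposition \ref{local}, both sides at $x$ equal their values at the origin of $X_m^0$ for $Q_x$. We use induction on $\sum m_i^2=\dim\Aut x$, for all $\cA$ and all finite fields of characteristic $p$ at once. If $|m|=1$, both sides are $q^{-B(m,m)-1}$.

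Let $|m|\geq2$ and $\gamma=\gamma(m)$. A semisimple module outside the translation orbit $\Sigma\subset X_m^0$ is not fixed by $G_m$, so the claim holds there by induction. On $\Sigma$, which has $q^{2\gamma}$ points, both functions are constant. By duality and the contraction lemma, $R\Gamma_c(X_m^0,IC)$ is dual to the stalk $IC_0$. Thus CLAIM 1 and the trace formula give, for every $a\geq1$,
\begin{equation}\label{kl}
q^{2a\gamma}\big(c(0;q^a)-\Tr(\Frob_q^a,IC_0)\big)=\sC(m;q^a)-\Tr(\Frob_q^{-a},IC_0).
\end{equation}

We have $\dim\Sigma=2\gamma<\dim X_m^0$ by Lemma \ref{dim}.(2). So the support condition puts $IC_0$ in degrees $<-2\gamma$. By Gabber's purity theorem, the eigenvalues of $\Frob_q$ on $IC_0$ have absolute value $<q^{-\gamma}$.

By Lemma \ref{dim}.(1), $\sZ(m';q^a)=O(q^{-a\gamma(m')})$ at each point $m'$ of the face of the origin. Since $\gamma$ is subadditive, this bound is preserved by products and by the $\Psi_j$. It is also preserved by the factor $(q-1)/q$. So $c(0;q^a)=O(q^{-a\gamma})$, and the left side of \eqref{kl} is $O(q^{a\gamma})$.

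Take $a\equiv1$ modulo the order of $\Frob_q$ on $I$. By Lemma \ref{order}, the right side of \eqref{kl} is then a finite linear combination of exponentials $\alpha^a$ with $|\alpha|>q^\gamma$. Such a sum can be $O(q^{a\gamma})$ along an arithmetic progression only if it vanishes there identically. The case $a=1$ proves CLAIM 2.

By the two claims, $\Tr(\Frob_q^a,R\Gamma_c(X_m^\lambda,IC))=\sC^\lambda(m;q^a)$ for all $a\geq1$. Along the progression $a\equiv-1$, both sides are finite sums of exponentials in $a$, so the identity extends to $a=-1$. Frobenius and its inverse generate the same group of permutations, so the right side becomes $\overline{\sC^\lambda}(m;q)$. Duality gives \eqref{global}. The first assertion is the case $\lambda=0$, by the contraction lemma and Proposition \ref{local}.(2).
\end{proof}

The complex $IC_0=R\Gamma(X_m^0,IC)$ is pure: it has weights $\leq0$ as a stalk, and weights $\geq0$ as a direct image. Untwisted local models are defined over $\mathbb F_p$. So over any algebraically closed field of characteristic $p$ we obtain
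\begin{equation}\label{stalk}
\sum_j\dim\mathcal H^{-j}(IC)_x\,q^{j/2}=\sC(m;q),\qquad\text{for the untwisted quiver }Q_x .
\end{equation}

\subsection{Nearby cycles and BPS cohomology}

{\bf Free Lie algebras.}
Fix the slope $d_0/r_0$, and let $\star$ be $Dol$ or $dR$. Multiplication of characteristic polynomials is a finite morphism of Hitchin bases. So the direct sum maps $M_{\star,n}\times M_{\star,n'}\to M_{\star,n+n'}$ are proper, and being quasi-finite they are finite. Convolution along them is therefore a $t$-exact symmetric monoidal structure which preserves purity. In this structure, form the free Lie algebra
\[
\BPS_\star=\bigoplus_{n\geq1}\BPS_{\star,n}=\Lie\Big(\bigoplus_{n\geq1}IC_{M_{\star,n}}\Big),
\]
and set $BPS^*(M_{\star,n})=H^*(M_{\star,n},\BPS_{\star,n})$.

Convolution on the Hitchin bases is also $t$-exact. By the K\"unneth formula and the Decomposition Theorem, taking cohomology with its perverse filtration is a tensor functor on these sheaves. So $\bigoplus_nBPS^*(M_{\star,n})$ is the free Lie superalgebra on $\bigoplus_nH^*(M_{\star,n},IC)$, with the induced filtration.

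Consider the Lie subalgebra given by the degrees in which connections exist, and its abelianization:
\[
\BPS'=\bigoplus_{p\mid nd_0}\BPS_{Dol,n},\qquad \cW=\bigoplus_n\cW_n=\BPS'/[\BPS',\BPS'].
\]
We have
\begin{equation}\label{SW}
\Lie(\cW)\simeq\BPS'.
\end{equation}
Indeed, both sides are Schur functors of the $IC_{M_{Dol,n}}$, and a splitting $\cW\to\BPS'$ of Schur functors defines a map between them. Its invertibility can be tested on vector spaces. There it is the Shirshov--Witt theorem, that a subalgebra of a free Lie algebra is free.

\begin{tm}[{\bf The correspondence for arbitrary rank and degree}]\label{bps}
Let $k$ be algebraically closed of characteristic $p>0$. The following hold, where $n$ ranges over the positive integers with $p\mid nd_0$.
\begin{enumerate}
\item We have $\phi(IC_{M_{Hod,n}})=0$ and $\psi(IC_{M_{dR,n}})\simeq\cW_n$.
\item There is a filtered isomorphism of graded Lie superalgebras
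\[
\bigoplus_{n}BPS^*(M_{dR,n})\simeq\bigoplus_{n}BPS^*(M_{Dol,n}),
\]
preserving $n$. Also $h_{dR*}\BPS_{dR,n}\simeq h_{0*}\BPS_{Dol,n}$.
\item The group $IH^*(M_{Dol,n})$ is canonically a filtered direct summand of $IH^*(M_{dR,n})$.
\end{enumerate}
\end{tm}
\begin{proof}
By Proposition \ref{local}.(3), $\tau$ is smooth at the stable Higgs bundles, and these are dense in $M_{Dol,n}$. So $M_{dR,n}\times\Gm$ is dense in $M_{Hod,n}$, and $K=IC_{M_{Hod,n}}$ is the intermediate extension from this open set.

Assertion (1) amounts to the invertibility of the Gysin map of $K$, together with an isomorphism $i^*K[-1]\simeq\cW_n$. These statements involve only the six operations and perverse truncations. Spread out $C$ and the moduli spaces over a finitely generated $\mathbb F_p$-algebra. By generic base change, as in \cite[\S6.1]{BBDG}, it suffices to prove them on a general closed geometric fiber. We may thus assume that $C$ is defined over a finite field.

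Let $\cP=\bigoplus_n\psi(IC_{M_{dR,n}})$, a perverse sheaf defined over that field. Let $x$ be an $\Fq$-point of a Dolbeault moduli space of our slope, with multiplicities $m$, and put $\lambda=\lambda_x$. By Proposition \ref{local}.(3), and Lemma \ref{vertex} for the cone $\cX_m^\lambda$, we have
\[
\cP_x\simeq R\Gamma(X_m^\lambda,IC).
\]
If $p\nmid\deg x$, both sides are zero. Apply this and Proposition \ref{trace} at every point of the face of $x$. On this face we get
\[
[\cP]=\overline{\sC^\lambda},\qquad \Big[\bigoplus_{n\geq1} IC_{M_{Dol,n}}\Big]=\overline{\sC}.
\]

For a sheaf $F$ concentrated in positive ranks, we have $[\operatorname{Sym}F]=\Exp[F]$. So the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{pbw}
\Exp[\Lie F]=(1-[F])^{-1}.
\end{equation}
Comparing with \eqref{defC}, we find $[\Lie\cP]=\overline{\sA^\lambda}$ and $[\BPS_{Dol}]=\overline{\sA}$ on the face of $x$. Now $\lambda\cdot m=\deg x\bmod p$. Hence $[\Lie\cP]=[\BPS']$ at every point. By \eqref{SW} and \eqref{pbw}, it follows that $[\cP]=[\cW]$.

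Trace functions determine classes in the Grothendieck group \cite[1.1.2]{Lau1}. So the perverse sheaves $\cP$ and $\cW$ have the same composition factors. As $\cW$ is pure of weight zero, so is $\cP$. Both are then geometrically semisimple \cite[5.3.8]{BBDG}, hence geometrically isomorphic. The logarithm of monodromy $\cP\to\cP(-1)$ vanishes for weight reasons, so $\phi K=0$. This proves (1).

By (1) and Lemma \ref{restrict}.(2), there are filtered isomorphisms
\begin{equation}\label{IHdR}
H^*(M_{dR,n},IC)\simeq H^*(M_{Dol,n},\psi IC)\simeq H^*(M_{Dol,n},\cW_n),
\end{equation}
the first of which is canonical. Take free Lie algebras and use \eqref{SW} to get the first part of (2). The second part follows in the same way from the isomorphism $h_{dR*}IC\simeq h_{0*}\cW_n$ given by Theorem \ref{relative}.

Finally, $\psi IC$ is semisimple, so it has a canonical decomposition by supports. Since $\tau$ is smooth along the stable locus, the part whose supports meet that locus is canonically $IC_{M_{Dol,n}}$. This proves (3).
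\end{proof}

\begin{rmk}[{\bf The first case outside \eqref{good}}]\label{example}
Let $p\nmid d_0$ and $n=p$. Every semistable connection is then stable, so $M_{dR}$ is smooth, and $\cW_p=\BPS_{Dol,p}$. The BPS sheaf of the singular space $M_{Dol}$ is thus the sheaf of unipotent nearby cycles of a family with smooth general fiber. For $p=r=d=2$, formula \eqref{IHdR} reads
\[
H^*(M_{dR})\simeq IH^*(M_{Dol})\oplus\big(\textstyle\bigwedge^2H^*(\operatorname{Jac}C)\big)[6-4g],
\]
where the exterior square is taken in the graded sense.
\end{rmk}

\subsection{Necessity of the condition on the slope}

\begin{tm}[{\bf Converse to Theorem \ref{main}}]\label{converse}
Let $k$ be algebraically closed of characteristic $p>0$. Assume that $p\mid d$ and that \eqref{good} fails. Let $D=r^2(2g-2)+2$. Then
\[
\dim IH^*(M_{Dol})<\dim IH^*(M_{dR}),
\]
and the Betti numbers satisfy $b_j(M_{Dol})<b_j(M_{dR})$ for $j=D$ or for $j=D-1$.
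\end{tm}
\begin{proof}
The two claims below hold for every rank and degree, with $D$ the dimension of the moduli space in question.

{\bf CLAIM 1:} {\em Let $K$ be a complex on $M_{Dol}$ whose stalk at each $x$ lies in degrees $\leq-2\gamma(x)-e$. Then $H^j(N,K)=0$ for $j>-e$.}

The stable part of a nilpotent cone is isotropic in the symplectic stable locus \cite{Lau2}, so it has at most half the dimension. This is true in every characteristic. On a dense open subset of a reduced component, the kernels of the powers of the Higgs field form a family of flags of subbundles, and this forces the Liouville form to vanish there. Applying this to the stable summands, we see that the points of $N$ with $\gamma(x)=\gamma$ form a set of dimension at most $\gamma$. CLAIM 1 follows.

{\bf CLAIM 2:} {\em We have $H^D(M_\star)\simeq IH^D(M_\star)$ for $\star=Dol$ and $\star=dR$.}

Let $K_\star$ be the cone of $\oql[D]\to IC$ on $M_\star$. It vanishes on the stable locus. At any other point $x$ its stalk lies in degrees $\leq-2\gamma(x)-2$, by \eqref{stalk} and Lemmas \ref{order} and \ref{dim}.(2). We must show that $H^j(M_\star,K_\star)=0$ for $j\geq-1$. For $\star=Dol$, the contraction lemma identifies this group with $H^j(N,K_{Dol})$, and CLAIM 1 applies.

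The stalk bound and Lemma \ref{dim}.(2) put $K_{dR}$ in perverse degrees $\leq-2$. The same then holds for $\psi K_{dR}$. In the local model at $x\in M_{Dol}$, the translation action shows that the stalks of $\psi K_{dR}$ are constant along $\Sigma$, which has dimension $2\gamma(x)$. So the stalk at $x$ lies in degrees $\leq-2\gamma(x)-2$. Lemma \ref{restrict}.(1) and CLAIM 1 now prove CLAIM 2.

Put $V_a=H^*(M_{Dol,a},IC)$ for $a\geq1$. By CLAIM 1 it lies in degrees $\leq0$. By CLAIM 2, $v_a=\dim V_a^0$ is the number of half-dimensional components of the nilpotent cone $N_a$. Stable vector bundles give one such component, so $v_a\geq1$.

By assumption $p\nmid d_0$ and $p\mid n$. The only brackets of two generators occurring in $[\BPS',\BPS']$ are those in which both indices are divisible by $p$. So by \eqref{IHdR}, $H^*(M_{dR,n},IC)$ contains
\[
V_n\oplus(V_1\otimes V_{n-1})\quad\text{if }n\geq3,\qquad\qquad V_2\oplus{\textstyle\bigwedge^2}V_1\quad\text{if }n=2 .
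\]
The second summand is nonzero, since $V_1$ has classes in two different even degrees. This proves the first inequality. If $n\geq3$, or if $v_1\geq2$, the second summand is nonzero in degree $0$. Then CLAIM 2 gives $b_D(M_{Dol})<b_D(M_{dR})$.

It remains to treat $n=p=2$ with $v_1=1$. Every component of the Hitchin fiber $N_1$ has at least half the dimension of $M_{Dol,1}$. So $N_1$ is irreducible, and its reduction is the smooth projective moduli space of stable bundles. This space surjects onto a Jacobian, so Poincar\'e duality gives $\dim V_1^{-1}\geq2g\geq4$. Since $M_{dR}$ is smooth (Remark \ref{example}),
\[
b_{D-1}(M_{dR})\geq\dim V_2^{-1}+4 .
\]
On the other side, $b_{D-1}(M_{Dol})\leq\dim V_2^{-1}+\dim H^{-2}(N_2,K_{Dol})$. On $N_2$, the complex $K_{Dol}$ is supported on the two irreducible strata $\{E\oplus E':E\not\simeq E'\}$ and $\{E\oplus E\}$. Each has dimension equal to its value of $\gamma$. By \eqref{stalk}, each contributes at most the coefficient of $q^{\gamma+1}$ in its polynomial $\sC$. With $b=(g-1)r_0^2$, formula \eqref{hua} gives these two polynomials:
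\[
q^{2b+2}(q+q^2+\dots+q^{2b-1}),\qquad q^{2b+1}(1+q^2+\dots+q^{2b}).
\]
All their coefficients are at most $1$. Hence $b_{D-1}(M_{Dol})\leq\dim V_2^{-1}+2<b_{D-1}(M_{dR})$.
\end{proof}

\begin{rmk}[{\bf Earlier results}]\

\begin{enumerate}
\item For $d=0$, an isomorphism in intersection cohomology as in Theorem \ref{main} follows from \cite{dCGZ}. An isomorphism of $\oql$-cohomology rings follows from \cite{HZ}, under the hypotheses of that paper. For $d\neq0$, these papers make the comparison with degree $d/p$.
\item Over $\mathbb C$, Corollary \ref{degrees} without the filtrations follows from Galois conjugation of Betti moduli spaces. The filtered statement for coprime degrees is in \cite{dCZ,dCMSZ}. The additive independence of BPS cohomology from the degree, over $\mathbb C$, is proved in \cite{KK}. We use neither \cite{KK} nor the theorems of \cite{DHS} in our proofs.
\item The link between deformed preprojective algebras and Kac polynomials goes back to \cite{CBV}, which treats indivisible dimension vectors and generic $\lambda$. In characteristic $p$, the relation $\lambda\cdot m=0$ can hold simply because $p$ divides $m$. This is how the Hodge family deforms the deepest singularities of $M_{Dol}$ when \eqref{good} fails.
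\end{enumerate}
\end{rmk}

\begin{thebibliography}{dCMSZ}
\bibitem[Al]{Al} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014).
\bibitem[AHL]{AHL} J. Alper, J. Hall, D. B. Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.
\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Be]{Be} A. Beilinson, \emph{How to glue perverse sheaves}, Lecture Notes in Math. 1289 (1987).
\bibitem[BBDG]{BBDG} A. Beilinson, J. Bernstein, P. Deligne, O. Gabber, \emph{Faisceaux pervers}, Ast\'erisque 100.
\bibitem[BS]{BS} T. Bozec, O. Schiffmann, \emph{Counting absolutely cuspidals for quivers}, arXiv:1710.03036.
\bibitem[CZ]{CZ} T.-H. Chen, X. Zhu, \emph{Non-abelian Hodge theory for algebraic curves in characteristic $p$}, Geom. Funct. Anal. 25 (2015).
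\bibitem[CB1]{CB1} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem[CB2]{CB2} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).
\bibitem[CBV]{CBV} W. Crawley-Boevey, M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. 155 (2004).
\bibitem[Da]{Da} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.
\bibitem[DHS]{DHS} B. Davison, L. Hennecart, S. Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.
\bibitem[dCGZ]{dCGZ} M. A. de Cataldo, M. Groechenig, S. Zhang, \emph{The de Rham stack and the variety of very good splittings of a curve}, arXiv:2211.09630.
\bibitem[dCMSZ]{dCMSZ} M. A. de Cataldo, D. Maulik, J. Shen, S. Zhang, \emph{Cohomology of the moduli of Higgs bundles via positive characteristic}, arXiv:2105.03043.
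\bibitem[dCZ1]{dCZ} M. A. de Cataldo, S. Zhang, \emph{A cohomological Non Abelian Hodge Theorem in positive characteristic}, arXiv:2104.12970.
\bibitem[dCZ2]{dCZ2} M. A. de Cataldo, S. Zhang, \emph{Projective completion of moduli of $t$-connections on curves in positive and mixed characteristic}, arXiv:2104.12209.
\bibitem[Gr]{Gr} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016).
\bibitem[HZ]{HZ} A. Fernandez Herrero, S. Zhang, \emph{Topology of $\mathbb G_m$-actions and applications to the moduli of Higgs bundles}, arXiv:2408.03275.
\bibitem[Hua]{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).
\bibitem[Il]{Il} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
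\bibitem[KK]{KK} T. Kinjo, N. Koseki, \emph{Cohomological $\chi$-independence for Higgs bundles and Gopakumar--Vafa invariants}, arXiv:2112.10053.
\bibitem[Lan]{Lan} A. Langer, \emph{Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. 19 (2014).
\bibitem[Lau1]{Lau1} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem[Lau2]{Lau2} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem[Mo]{Mo} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.
\bibitem[OV]{OV} A. Ogus, V. Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).
\bibitem[Ri]{Ri} T. Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).
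\bibitem[Si1]{Si1} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).
\bibitem[Si2]{Si2} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62.2 (1997).
\bibitem[Sp]{Sp} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo 31 (1984).
\end{thebibliography}

\end{document}
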